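\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CMOD}{\ensuremath{\mathrm{C{+}MOD}}}
\newcommand{\FO}{\ensuremath{\mathrm{FO}}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\subword}{\sqsubseteq}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\enc}[1]{\langle #1\rangle}

\title{The border of decidability for languages ordered\\ by the subword order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
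  We study how the decidability of the theories of a language under the
  subword order depends on the language. For a context-free language, the
  existential theory is always decidable, and the first-order theory is
  decidable if and only if the language is bounded. With constants, the
  existential theories of regular languages over two letters realise all
  recursively enumerable degrees, and the question whether such a theory is
  decidable is $\Sigma^0_3$-complete. These results sharpen three theorems of
  Kuske and Zetzsche and show that the classification they asked for cannot
  be effective.
\end{abstract}

\section{Introduction}

A word is a subword of another one if it results from the latter by deleting
letters. By Higman's lemma~\cite{Hig52}, this defines a well-quasi order, and
many algorithms for infinite-state systems rest on this fact~\cite{FinS01}. It
is natural to ask which statements about the order itself can be decided.

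For the set of all words over at least two letters, much is known. The
$\Sigma_1$-theory is decidable and the first-order theory is
not~\cite{Kus06}. Undecidability starts with the
$\Sigma_2$-theory~\cite{KarS15,HalSZ17} and, if words may be used as
constants, with the $\Sigma_1$-theory~\cite{HalSZ17}. More recent work concerns
the expressive power of existential formulas~\cite{BauGTZ23} and the
complexity of two-variable fragments~\cite{KusS20}.

Kuske and Zetzsche~\cite{KusZ19} replaced the set of all words by a language
$L$. Besides a result on two-variable logic, they gave three sufficient
conditions for decidability. For the first-order theory of $(L,\subword)$,
even with counting quantifiers and regular predicates, it suffices that $L$ is
bounded and context-free. For its $\Sigma_1$-theory, it suffices that $L$ is
regular. For the $\Sigma_1$-theory of $(L,\subword,(w)_{w\in L})$, it suffices
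that $L$ is regular and frequent, i.e., every letter occupies at least a fixed
positive fraction of every long word of $L$. They asked which properties of a
regular language determine the decidability of this last theory. We know of no
later progress on these conditions or on this question.

We obtain the following three results.
\begin{enumerate}
\item The $\Sigma_1$-theory of $(L,\subword)$ is decidable for every
  \emph{context-free} language $L$. Constants can be added if every word of
  $L$ is a subword of almost all words of $L$ (Theorem~\ref{T-existential}).
  This extends both results of~\cite{KusZ19} on $\Sigma_1$-theories.
\item For context-free $L$, the first-order theory of $(L,\subword)$ is
  decidable \emph{if and only if} $L$ is bounded (Theorem~\ref{T-FO}). So the
  theorem on bounded languages from~\cite{KusZ19} extends to no further
  context-free language, even if counting quantifiers and regular predicates
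  are dropped.
\item Every recursively enumerable degree is the degree of the
  $\Sigma_1$-theory of $(L,\subword,(w)_{w\in L})$ for some regular language
  $L\subseteq\{a,b\}^*$ (Theorem~\ref{T-degrees}). The problem whether a given
  regular language has a decidable theory of this kind is
  $\Sigma^0_3$-complete (Corollary~\ref{C-index}).
\end{enumerate}

For the first result, we follow the strategy of~\cite{Kus06,KusZ19} and embed
every finite partial order into $L$. Our tool is a short lemma on
\emph{separators}. These are factors without short periods at which an
embedding can be cut in two. They are used throughout the paper.

For the second result, we interpret finite grids in an interval of
$(L,\subword)$. As in~\cite{KusZ19}, we insert short words into powers of a
primitive word. The difficulty is that quantifiers also range over words of
$L$ that we did not construct. In particular, the two halves of a context-free
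pump may carry different insertions. Ramsey's theorem makes these words
harmless.

For the third result, we encode a constraint satisfaction problem over
rational relations. Such problems can have any recursively enumerable degree
(see~\cite{BodG08} for related results on infinite templates). We count
letters with auxiliary words such as $a^n$ and $a^{n-1}b$, an idea
from~\cite{HalSZ17}, and we use equal letter counts to synchronise embeddings,
as in~\cite{HalSZ17,BauGTZ23}. The main work is the upper bound: existential
formulas must not be able to express anything harder than the encoded problem.
We achieve this by a padding construction that satisfies all remaining
constraints at once.

The languages in the third result are unions of a bounded and a frequent
regular language. Thus a single union of the two decidable cases
from~\cite{KusZ19} already defeats every effective classification. The size of
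the alphabet is optimal since unary languages are bounded.

\section{Preliminaries}

We write $[m,n]=\{m,\dots,n\}$. For a word $w$, let $w^\rev$ be its reversal
and $|w|_a$ the number of occurrences of the letter $a$. An \emph{embedding}
of $x$ into $y$ is a strictly increasing, letter-preserving map from the
positions of $x$ to those of $y$. If there is one, $x$ is a \emph{subword} of
$y$, written $x\subword y$. An embedding is \emph{initial} if it maps the
first position to the first position, and \emph{terminal} if it maps the last
position to the last position. Homomorphisms preserve $\subword$, and common
prefixes and suffixes can be cancelled.

A word $t_1\cdots t_n$ has \emph{period} $e\ge1$ if $t_i=t_{i+e}$ for all
$i\in[1,n-e]$. A nonempty word is \emph{primitive} if it is not of the form
$t^k$ with $k\ge2$. A language $L\subseteq\Sigma^*$ is \emph{bounded} if
$L\subseteq w_1^*\cdots w_n^*$ for some words $w_i$. It is \emph{frequent} if
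there is $\eta>0$ with $|w|_a>\eta|w|$ for all $a\in\Sigma$ and almost all
(i.e., all but finitely many) $w\in L$.

By $\FO$ we denote first-order logic, by $\Sigma_1$ its existential fragment,
and by $\CMOD$ its extension by threshold and modulo counting quantifiers.
Many-one and truth-table reducibility are denoted $\le_m$ and $\le_{tt}$, and
$\Sigma^0_3$ is the third level of the arithmetical hierarchy. We will use the
following known results.

\begin{theorem}[\cite{KusZ19}]\label{T-KZ}
  For every bounded context-free language $L$, the structure
  $(L,\subword,(K\cap L)_{K\text{ regular}})$ has a decidable $\CMOD$-theory.
\end{theorem}

\begin{lemma}[\cite{KusZ19}]\label{L-KZ}
  If $r$ is primitive and $n>|r|$, then every embedding of $r^n$ into
  $r^{n+1}$ is initial or terminal.
\end{lemma}

\begin{theorem}[\cite{GinS64}]\label{T-GS}
  If a context-free grammar without useless nonterminals generates an
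  unbounded language, then there are a nonterminal $A$ and terminal words
  $p_0,p_1,q_0,q_1$ with $A\Rightarrow^*p_0Aq_0$ and $A\Rightarrow^*p_1Aq_1$
  such that $p_0p_1\ne p_1p_0$ or $q_0q_1\ne q_1q_0$.
\end{theorem}

\section{The $\Sigma_1$-theory}

In this section, we pass from regular to context-free languages.

\begin{theorem}\label{T-existential}
  Let $L$ be context-free. Then the $\Sigma_1$-theory of $(L,\subword)$ is
  decidable. If every word of $L$ is a subword of almost all words of $L$,
  then the $\Sigma_1$-theory of $(L,\subword,(w)_{w\in L})$ is decidable, too.
\end{theorem}

Frequent regular languages satisfy the additional hypothesis, since every
cycle of a trim automaton for such a language contains every letter.

\begin{proof}
  Bounded languages are covered by Theorem~\ref{T-KZ}, so let $L$ be
  unbounded. By Proposition~\ref{P-posets} below, a quantifier-free formula
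  with $n$ variables and no constants is satisfiable in $L$, or in any given
  cofinite subset of $L$, iff it is satisfiable in a partial order with at
  most $n$ elements. This proves the first claim.

  For the second, we use recursion on the number of variables. Let $F$ be the
  set of words of $L$ that are not strictly above all constants of the given
  formula. This set is finite and effectively context-free, so we can list it.
  Solutions in which some variable takes a value in $F$ are found by
  substitution and recursion. For solutions in $L\setminus F$, the truth
  values of all atoms with constants are known, and the first paragraph
  applies.
\end{proof}

A \emph{block code} is a homomorphism $h\colon\{0,1\}^*\to\Sigma^*$ with
$|h(0)|=|h(1)|$ and $h(0)\ne h(1)$.

\begin{lemma}\label{L-pump}
  Let $L$ be unbounded and context-free. After possibly reversing $L$, there
  are words $\xi_0,\xi_1,\xi_2$, a block code $h_1$, and a homomorphism $h_2$
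  with $|h_2(0)|=|h_2(1)|$ such that
  \[
    \Phi(w)=\xi_0\,h_1(w)\,\xi_1\,h_2(w)^\rev\,\xi_2\in L
    \qquad\text{for all }w\in\{0,1\}^*.
  \]
\end{lemma}

\begin{proof}
  Up to reversal, $p_0p_1\ne p_1p_0$ holds in Theorem~\ref{T-GS}. Use
  $A\Rightarrow^*p_0p_1Aq_1q_0$ for the letter $0$ and
  $A\Rightarrow^*p_1p_0Aq_0q_1$ for the letter $1$.
\end{proof}

Note that $\Phi$ preserves $\subword$, and that reversal does not change the
isomorphism type of $(L,\subword)$.

For $d\ge1$, a \emph{$d$-separator} is a word $t^{2d+1}$ where $t$ has no
period in $[1,d]$. Let $\sigma_d=(10^d)^{2d+1}$. Then $h(\sigma_d)$ is a
$d$-separator for every block code $h$. Indeed, if $h(10^d)$ had a period
$e\le d$, it would have the period $e\,|h(0)|$, which forces $h(1)=h(0)$.

\begin{lemma}\label{L-separator}
  Let $s$ be a $d$-separator, $|y|-|x|\le d$, and $|y'|-|x'|\le d$. Then every
  embedding of $xsx'$ into $ysy'$ maps some position of the displayed factor
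  $s$ to the same position of the displayed factor $s$. In particular,
  $xsx'\subword ysy'$ iff $x\subword y$ and $x'\subword y'$.
\end{lemma}

\begin{proof}
  Let the $i$th letter of $s=t^{2d+1}$ be mapped to position $|y|+i+e_i$. Then
  \[
    -d\le|x|-|y|\le e_1\le e_2\le\dots\le e_{|s|}\le|y'|-|x'|\le d\,.
  \]
  Hence $e_i$ has a constant value $e$ on one of the $2d+1$ copies of $t$. If
  $e\ne0$, then $|e|$ is a period of $t$. So $e=0$. For the last claim, cut
  both words at the aligned position and cancel the two parts of $s$.
\end{proof}

\begin{proposition}\label{P-posets}
  Let $L$ be unbounded and context-free. Then every finite partial order
  embeds into every cofinite subset of $L$.
\end{proposition}

\begin{proof}
  It suffices to embed the power set of $[1,n]$. Let
  $d\ge n(|h_1(0)|+|h_2(0)|)$. For $S\subseteq[1,n]$ with characteristic
  vector $(s_1,\dots,s_n)$, put
  $w_S=0^{s_1}\sigma_d\,0^{s_2}\sigma_d\cdots0^{s_n}\sigma_d$. Then
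  $S\subseteq T$ implies $\Phi(w_S)\subword\Phi(w_T)$. Conversely, if
  $\Phi(w_S)\subword\Phi(w_T)$, then Lemma~\ref{L-separator} lets us cut at
  each of the $n$ factors $h_1(\sigma_d)$, and comparing the lengths of the
  pieces gives $S\subseteq T$. By increasing $d$, we make all these words as
  long as we wish.
\end{proof}

\section{The $\FO$-theory}

Here we show that $(L,\subword)$ has an undecidable $\FO$-theory whenever $L$
is unbounded and context-free. Fix such a language together with the data from
Lemma~\ref{L-pump}. We call $\iota\in\{1,2\}$ a \emph{side} if $h_\iota$ is a
block code. So $1$ is always a side. If $2$ is not, then $h_2(w)=h_2(0)^{|w|}$
for all $w$. Put
\[
  d=\max(|h_1(0)|,|h_2(0)|),\quad \kappa=2|\sigma_d|+2,\quad
  \rho=\sigma_d\,\sigma_d\,0^\kappa,\quad
  \hat\rho=\sigma_d\,0\,\sigma_d\,0^\kappa .
\]
Then $\rho\subword\hat\rho\subword\rho\rho$. Let $N=d|\rho|+4$, let $M$ be a
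large multiple of $N$, and call the elements of $I=\{N,2N,\dots,M-N\}$
\emph{sites}. We will encode a set of sites by replacing the corresponding
factors of $\rho^M$ with $\hat\rho$. The first of three lemmas shows that
single comparisons can test the size of such a set and the order of its
elements.

\begin{lemma}\label{L-blocks}
  Let $\iota$ be a side, $r=h_\iota(\rho)$, $\hat r=h_\iota(\hat\rho)$, and
  $Q_\iota=\{z\mid r\subword z\subword\hat r\}$. Consider an embedding of
  $z_1\cdots z_M$ into $y_1\cdots y_{M+k}$, where all $z_i$ and $y_i$ belong
  to $Q_\iota$ and $S=\{i\mid z_i\ne r\}\subseteq I$.
  \begin{enumerate}[(i)]
  \item Every $z_i$ is mapped into $y_i\cdots y_{i+k}$. If $k=0$, this
    embedding of $z_i$ into $y_i$ is initial and terminal.
  \item If $y_i=r$ for all $i$, then $|S|\le k$.
  \item Let $k=1$ and let $R,B\subseteq I$ be disjoint. Suppose $y_i=\hat r$
    for $i\in R\cup(B+1)$ and $y_i=r$ otherwise. Then all elements of
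    $S\cap R$ are smaller than all elements of $S\cap B$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $h=h_\iota$ and $\ell=|h(0)|$. We first check that $r$ is primitive.
  If $r=t^n$ with $n\ge2$, then $|t|\le\ell(\kappa-1)$. So the suffix
  $h(0)^\kappa$ contains every factor of $r$ of length $\ell+1$. Hence $r$ has
  period $\ell$, contradicting $h(0)\ne h(1)$.

  (i) Applying Lemma~\ref{L-separator} to each of the two factors
  $h(\sigma_d)$, we see that every embedding of $r$ into $\hat r$ is initial
  and terminal. By composition, so is every embedding between two words of
  $Q_\iota$. Say that $i$ \emph{reaches} $j$ if the image of $z_i$ ends at or
  after the last position of $y_j$, with the convention that $0$ reaches $0$.
  We obtain:
  \begin{equation}\label{eq:reach}
    \text{if $i<M$ reaches $j$, then $i+1$ reaches $j+1$.}
  \end{equation}
  So $i-1$ reaches $i-1$, and the image of $z_i$ does not start before $y_i$.
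  Symmetrically, it does not end after $y_{i+k}$.

  (ii) Think of the target as continued by further copies of $r$. Let $i\in S$
  and let $i-1$ reach $j-1$. We claim that $i+N-1$ reaches $j+N$. Otherwise,
  $z_ir^{N-1}$ has a non-terminal embedding into $r^{N+1}$. As $|z_i|>|r|$,
  this gives an embedding of $r^{N-1}$ into $r^N$ that is neither initial nor
  terminal, contrary to Lemma~\ref{L-KZ}. By the claim and \eqref{eq:reach},
  $M$ reaches $M+|S|$. Hence $|S|\le k$.

  (iii) Suppose $i\in S\cap B$, $j\in S\cap R$, and $i<j$. By (i), the factor
  $z_{i+2}\cdots z_{i+N-2}=r^{N-3}$ is mapped into
  $y_{i+2}\cdots y_{i+N-1}=r^{N-2}$. By Lemma~\ref{L-KZ}, this embedding is
  initial or terminal. If it is initial, then
  $z_ir\subword y_iy_{i+1}=r\hat r$. Since $r$ and $\hat r$ both begin with
  $h(\sigma_d)$, Lemma~\ref{L-separator} gives $z_i\subword r$, contradicting
  $i\in S$. If it is terminal, then $j-1$ reaches $j$ by \eqref{eq:reach}. So
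  $z_j\subword y_{j+1}=r$, contradicting $j\in S$.
\end{proof}

Next we transfer these tests to $L$. For $k\in[0,M]$ and $S\subseteq[1,M]$,
let
\[
  \enc{S,k}=\Phi(\rho_1\cdots\rho_{M+k}\,\sigma_D\,\sigma_D)
  \quad\text{and}\quad \enc{S}=\enc{S,0},
\]
where $\rho_i=\hat\rho$ for $i\in S$, $\rho_i=\rho$ otherwise, and
$D=2dM(|\rho|+1)$. The number $D$ bounds the length differences between all
these words. Since $\Phi$ preserves $\subword$, we have
\begin{align}
  \enc{S}&\subword\enc{\emptyset,k}&&\text{if }|S|\le k,\label{eq:size}\\
  \enc{R'\cup\{j\}}&\subword\enc{R\cup(B+1),1}
    &&\text{if }R,B\subseteq I,\ j\in B,\ R'\subseteq R\cap[1,j-1].
    \label{eq:order}
\end{align}
For \eqref{eq:order}, skip the $j$th factor on the right. We work in the
finite sets
\[
  J=\{e\in L\mid\enc{\emptyset}\subword e\subword\enc{I}\}
  \quad\text{and}\quad
  J_1=\{e\in J\mid e\subword\enc{\emptyset,1}\}.
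\]

\begin{lemma}\label{L-support}
  For every side $\iota$, there is a monotone map $\lambda_\iota$ from $J$ to
  the power set of $I$ with $\lambda_\iota(\enc{S})=S$ for all $S\subseteq I$
  such that the following hold for $e\in J$. Here, $\lambda(e)$ is the union
  of the sets $\lambda_\iota(e)$ over all sides.
  \begin{enumerate}[(i)]
  \item If $e\subword\enc{\emptyset,k}$, then $|\lambda_\iota(e)|\le k$.
  \item If $e\subword\enc{R\cup(B+1),1}$ with $R,B\subseteq I$ disjoint, then
    all elements of $\lambda_\iota(e)\cap R$ are smaller than all elements of
    $\lambda_\iota(e)\cap B$.
  \item If $2$ is a side, then $e\subword\enc{\lambda(e)}$, and every
    $S\subseteq I$ has at most $(|Q_1||Q_2|)^{|S|}$ preimages under $\lambda$.
  \item If $2$ is not a side, $e\in J_1$, $\lambda(e)\subseteq S\subseteq I$,
    and $|S|\ge|\rho|$, then $e\subword\enc{S}$.
  \end{enumerate}
\end{lemma}

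\begin{proof}
  Let $r=h_1(\rho)$ and $s=h_1(\sigma_D)$. The words $\enc{\emptyset}$ and
  $\enc{I}$ begin with $\xi_0r^Mss$ and $\xi_0y_1\cdots y_Mss$, respectively,
  where $y_i\in Q_1$. Fix embeddings of $\enc{\emptyset}$ into $e$ and of $e$
  into $\enc{I}$. By Lemma~\ref{L-separator}, their composition aligns a
  position of the second copy of $s$. So it maps $\xi_0r^Ms$ into
  $\xi_0y_1\cdots y_Ms$, and therefore $r^M$ into $y_1\cdots y_M$. By
  Lemma~\ref{L-blocks}(i), it maps the $i$th copy of $r$ into $y_i$, and the
  factors $\xi_0$ and $s$ onto their counterparts. Thus
  \[
    e=\xi_0\,z_1\cdots z_M\,s\,e'\qquad\text{with }r\subword z_i\subword y_i,
  \]
  where $e'$ lies between the corresponding suffixes of $\enc{\emptyset}$ and
  $\enc{I}$. Put $\lambda_1(e)=\{i\mid z_i\ne r\}$.

  Suppose $e\subword f$, where $f\in J$ or $f=\enc{S,k}$. By
  Lemma~\ref{L-separator}, we can cut both words at the first copy of $s$, and
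  then Lemma~\ref{L-blocks} applies. Its part (i) shows that $\lambda_1$ is
  well defined and monotone with $\lambda_1(\enc{S})=S$. Its other parts give
  (i) and (ii). If $2$ is a side, we obtain $\lambda_2$ in the same way from
  the reversed words.

  In (iii), the composed embedding aligns a position on either side of
  $\xi_1$, and hence everything between them. So $e$ is determined by its
  factors $z_i$ on the two sides, and both claims follow. In (iv), the above
  cut shows that $e'$ embeds into the corresponding suffix of
  $\enc{\emptyset,1}$. As $h_2(w)=h_2(0)^{|w|}$ and $|S|\ge|\rho|$, this suffix
  embeds into the one of $\enc{S}$.
\end{proof}

We would like to represent a site $i$ by the word $\enc{\{i\}}$, but we do not
know how to tell these words from the other elements of $J_1$. We use sets
$E_i$ of representatives instead.

\begin{lemma}\label{L-select}
  There is a constant $T$ such that, for every $n$ and all large enough $M$,
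  there are a side $\iota$, sets $C,H\subseteq I$ with $|H|=n$ and all
  elements of $C$ smaller than all elements of $H$, and pairwise disjoint sets
  $E_i\subseteq J_1$ for $i\in H$ with the following properties.
  \begin{enumerate}[(i)]
  \item Every $e\in E_i$ satisfies $e\subword\enc{C\cup\{i\}}$.
  \item Call $e\in E_i$ \emph{good} if $i\in\lambda_\iota(e)$. Every $E_i$
    contains a good word. Moreover, all words in all sets $E_i$ are good, or
    $|E_i|\le T$ for all $i$.
  \item For every $H'\subseteq H$, there are $f_1,f_2,f_3\in L$ with
    \[
      \textstyle\bigcup_{i\in H'}E_i=
      \{e\in J_1\mid e\subword f_1,\ e\not\subword f_2,\ e\not\subword f_3\}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $2$ is not a side, let $C$ consist of the first $|\rho|$ sites and $H$ of
  the next $n$ sites. Take $\iota=1$,
  $E_i=\{e\in J_1\mid\lambda(e)=\{i\}\}$, $f_1=\enc{C\cup H'}$, and
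  $f_2=f_3=\enc{C}$. Then $\enc{\{i\}}\in E_i$, all words are good, and
  Lemma~\ref{L-support}(i),(iv) gives the rest.

  Now let $2$ be a side. By Lemma~\ref{L-support}, every $e\in J_1$ has
  $|\lambda(e)|\le2$, and $e\subword\enc{S}$ iff $\lambda(e)\subseteq S$. Join
  distinct sites $i$ and $j$ by an edge if $\lambda(e)=\{i,j\}$ for some
  $e\in J_1$. By Ramsey's theorem, this graph has an independent set of size
  $n$ or a clique of size $2n+1$. If $H$ is such an independent set, we use
  the above definitions with $C=\emptyset$.

  Otherwise, let $c$ be the least element of the clique and $C=\{c\}$. For its
  other elements $i$, the set $E_i=\{e\in J_1\mid\lambda(e)=\{c,i\}\}$ is
  nonempty. So, for a suitable side $\iota$, at least $n$ of these sets contain
  a good word. Let $H$ consist of $n$ such indices, and take
  $f_1=\enc{C\cup H'}$, $f_2=\enc{C}$, and $f_3=\enc{H}$. In both cases,
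  $|E_i|\le T=(|Q_1||Q_2|)^2$.
\end{proof}

\begin{theorem}\label{T-FO}
  For a context-free language $L$, the following are equivalent.
  \begin{enumerate}[(a)]
  \item $L$ is bounded.
  \item The $\CMOD$-theory of $(L,\subword,(K\cap L)_{K\text{ regular}})$ is
    decidable.
  \item The $\FO$-theory of $(L,\subword)$ is decidable.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Theorem~\ref{T-KZ}, it remains to refute (c) for unbounded $L$. A
  \emph{grid} is a structure $([1,n],\le,\Delta_k,P_1,\dots,P_m)$ with
  $k\in[1,n]$, $\Delta_k=\{(p,q)\mid0\le q-p<k\}$, and unary predicates $P_j$.
  We give formulas with parameters, depending only on $m$, that interpret
  every grid in $(L,\subword)$.

  \emph{Step 1: the order.} Apply Lemma~\ref{L-select} with a set
  $H=\{i_0<j_0<i_1<j_1<\cdots\}$ of even size much larger than $n$. Write
  $X_p=E_{i_p}$ and $Y_p=E_{j_p}$, and let $R=C\cup\{i_0,i_1,\dots\}$ and
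  $B=\{j_0,j_1,\dots\}$. Define
  \[
    e\perp f\iff\text{there is no $g\in J$ with $e\subword g$, $f\subword g$,
      and }g\subword\enc{R\cup(B+1),1}.
  \]
  Let $e\in X_p$ and $f\in Y_q$. If $p\le q$, then $e\perp f$ fails, as
  $g=\enc{C\cup\{i_p,j_q\}}$ is a witness by \eqref{eq:order}. If $p>q$ and
  both words are good, then $e\perp f$ holds by Lemma~\ref{L-support}(ii).

  If all words are good, keep the indices $0,\dots,n$. Otherwise, write
  $X_p=\{e_p^1,\dots,e_p^T\}$ and $Y_p=\{f_p^1,\dots,f_p^T\}$, with
  repetitions allowed and with $e_p^1$ and $f_p^1$ good. Colour each pair
  $q<p$ by $\{(s,t)\mid e_p^s\perp f_q^t\}$. By Ramsey's theorem, there are
  $n+1$ indices all of whose pairs have the same colour $G$, and $(1,1)\in G$.
  Keep these and renumber them $0,\dots,n$, leaving the relation $\perp$
  unchanged.

  Let $F(e)=\{f\in Y_0\cup\dots\cup Y_n\mid e\perp f\}$, and let $e^*\in X_1$
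  be good, with $e^*=e_1^1$ in the second case. For $p\in[1,n]$, put
  \[
    X_p'=\{e\in X_p\mid F(e)\cap Y_0=F(e^*)\cap Y_0\}.
  \]
  In the first case, $X'_p=X_p$ and $F(e)=\bigcup_{q<p}Y_q$ for $e\in X_p'$.
  In the second case, $e_p^1\in X'_p$ and
  $F(e)=\{f_q^t\mid q<p,\ (1,t)\in G\}$ for $e\in X_p'$. So each $X'_p$
  contains a good word, and for $e\in X_p'$ and $e'\in X_q'$, we have
  $F(e)\subseteq F(e')$ iff $p\le q$. By Lemma~\ref{L-select}(iii), this
  interprets $([1,n],\le)$ by fixed formulas with parameters, where $p$ is
  represented by the class $X_p'$. Each predicate $P_j$ needs three further
  parameters.

  \emph{Step 2: the relation $\Delta_k$.} Let $p\le q$. We claim that $q-p<k$
  iff some $g\in J$ with $\enc{C}\subword g\subword\enc{\emptyset,|C|+k}$ lies
  above all words of $X'_p\cup\dots\cup X'_q$. If $q-p<k$, then
  $g=\enc{C\cup\{i_p,\dots,i_q\}}$ works by \eqref{eq:size}. Conversely, the
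  good words force $C\cup\{i_p,\dots,i_q\}\subseteq\lambda_\iota(g)$, and
  Lemma~\ref{L-support}(i) gives $q-p<k$.

  \emph{Step 3: the reduction.} Among finite structures, grids are
  axiomatised by the following statements: $\le$ is a linear order containing
  $\Delta$, the set $\{q\mid\Delta(1,q)\}$ is a nonempty initial segment, and
  $\Delta(p,q)\leftrightarrow\Delta(p+1,q+1)$ for all non-maximal $p,q$. In a
  grid, the partial maps $p\mapsto p+1$ and $p\mapsto p+k$ are definable. As in
  the proof of Trakhtenbrot's theorem, we can therefore express that the
  predicates $P_j$ describe, in rows of length $k$, a halting computation of a
  given Turing machine. Let $\psi$ be the conjunction of this sentence and the
  axioms.

  Consider the sentence saying that, for some parameters, the formulas from
  Steps 1 and~2 interpret a model of $\psi$. If the machine halts, it holds in
  $(L,\subword)$. Conversely, any interpreted structure is finite, since all
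  representatives are subwords of a parameter. So if the sentence holds, the
  machine halts.
\end{proof}

\section{The $\Sigma_1$-theory with constants}

Given a recursively enumerable set $W\subseteq\bN$, we construct a regular
language $L\subseteq\{a,b\}^*$ whose $\Sigma_1$-theory with constants is
exactly as hard as $W$. Section~\ref{SS-rational} turns $W$ into a constraint
satisfaction problem, and Section~\ref{SS-language} encodes this problem in a
language. Section~\ref{SS-padding} provides the padding needed for the upper
bound, and Section~\ref{SS-reductions} contains the two reductions.

\subsection{Rational constraints}\label{SS-rational}

Call a relation \emph{non-erasing rational} if it has the form
$\{(f(u),g(u))\mid u\in K\}$, where $K$ is regular and the homomorphisms $f$
and $g$ map letters to nonempty words. These relations are effectively closed
under union, product, iteration, and intersection with Cartesian products of
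regular languages. They include every length-preserving relation that a finite
automaton recognises by reading both words in parallel. By
$\CSP(R_1,\dots,R_4)$, we denote the set of satisfiable conjunctions of atoms
$R_s(x,y)$.

\begin{lemma}\label{L-CSP}
  From a Turing machine accepting $W\subseteq\bN$, one can compute an alphabet
  $\Gamma=\Gamma_0\uplus\{\dashv\}$ and non-erasing rational relations
  $R_1,\dots,R_4$ on $\Gamma_0^*{\dashv}$ such that $R_1$ is the equality and
  $W\le_m\CSP(R_1,\dots,R_4)\le_{tt}W$.
\end{lemma}

\begin{proof}
  We define the relations on $\Gamma_0^*$ and append $(\dashv,\dashv)$
  afterwards. Write configurations as words such that the step relation
  $\vdash$ preserves lengths, and such that $n\in W$ iff some configuration in
  $q_01^n\square^+$ leads to one in the regular set $\mathit{Acc}$ of accepting
  configurations. Let $\Gamma_0$ consist of the symbols used in configurations
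  and two new symbols $\$$ and $\#$. Put $\nu(w)=n$ if
  $w\in\$^*q_01^n\square\,\Gamma_0^*$, and $\nu(w)=\infty$ if there is no such
  $n$.

  The pairs $(w,w')$ with $|w|\le2|w'|$ and $|w'|\le2|w|$ form a non-erasing
  rational relation $B$. Hence so does
  \[
    T=\bigl(B\cap(\$^*\times\$^*q_01^*\square^+\#)\bigr)\cdot
      \{(c\#,c'\#)\mid c\vdash c'\}^*\cdot
      \bigl(B\cap(\mathit{Acc}\,\#\,\Gamma_0^*\times\Gamma_0^*)\bigr).
  \]
  As in the usual reduction to Post's correspondence problem, $(w,w)\in T$
  implies $w=\$^lc_0\#\cdots c_m\#y$ for an accepting computation
  $c_0\vdash\dots\vdash c_m$, and so $\nu(w)\in W$. Conversely, every word $w$
  of this form with $l,|y|>|c_0|$ satisfies $(w,w)\in T$. With
  $\infty+1=\infty$, define
  \begin{itemize}
  \item $R_2(w,w')$ iff $|w|=|w'|$ and $\nu(w)=\nu(w')=0$;
  \item $R_3(w,w')$ iff $|w|=|w'|$, both words have equally many leading
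    symbols $\$$, and $\nu(w')=\nu(w)+1$;
  \item $R_4(w,w')$ iff $(w,w')\in T$, or $|w|=|w'|$ and $w\ne w'$, or $w=w'$
    and $\nu(w)=\infty$.
  \end{itemize}

  Take a conjunction and remove its $R_1$-atoms by identifying variables. It
  is satisfiable iff there are values $n_x\in\bN\cup\{\infty\}$ with
  $n_x=n_y=0$ for all atoms $R_2(x,y)$, $n_y=n_x+1$ for all atoms $R_3(x,y)$,
  and $n_x\in W\cup\{\infty\}$ for all atoms $R_4(x,x)$. Necessity is clear.
  For sufficiency, assign to $x$ a word $\$^lv_xy_x$, where $v_x$ is an
  accepting computation on input $n_x$ if $n_x\in W$, $v_x=\#$ if
  $n_x=\infty$, and $v_x=q_01^{n_x}\square$ otherwise. Choose $l$ large and the
  words $y_x$ long, such that the assigned words are pairwise distinct and of
  equal length.

  In particular, $n\in W$ iff
  $R_2(x_0,x_0)\land\bigwedge_{i<n}R_3(x_i,x_{i+1})\land R_4(x_n,x_n)$ is
  satisfiable. For the other reduction, consider the connected components
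  formed by the $R_3$-atoms. On a component that meets an $R_2$-atom, the
  equations are inconsistent or determine finite values. On all other
  components, we can choose $\infty$. So satisfiability amounts to consistency
  and the membership of finitely many computable numbers in $W$.
\end{proof}

Write $R_s=\{(f(u),g(u))\mid u\in K_s\}$, where the regular languages $K_s$ use
pairwise disjoint parts of an alphabet $\Delta$ and
$f,g\colon\Delta^*\to\Gamma^*$ are non-erasing. No word of
$\Gamma_0^*{\dashv}$ is a proper prefix of another one, so the same holds for
$K_1\cup\dots\cup K_4$.

\subsection{The language}\label{SS-language}

For $c\in\{a,b\}$, write $x\subword_cy$ if $x\subword y$ and $|x|_c=|y|_c$. If
$x=b^{e_0}ab^{e_1}\cdots ab^{e_n}$, we call $(e_0,\dots,e_n)$ the
\emph{$a$-profile} of $x$ and put $I_a(x)=\{i\mid e_i>0\}$. The $b$-profile and
$I_b(x)$ are defined by exchanging the letters. Then $x\subword_cy$ iff the
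$c$-profiles have the same length and that of $x$ is componentwise at most
that of $y$. In this case, $I_c(x)\subseteq I_c(y)$.

A pair $(f(u),g(u))$ will be represented by one word that stores $f(u)$ in its
$a$-profile and $g(u)$ in its $b$-profile. Let $m>2|f(\delta)|,2|g(\delta)|$
for all $\delta\in\Delta$. Choose distinct positive even numbers $\ell_\gamma$
for $\gamma\in\Gamma$, pairwise disjoint sets $O_\delta$ of $m$ positive odd
numbers for $\delta\in\Delta$, and an even number $N$ larger than all of these.
Let
\[
  \cut(\gamma_1\cdots\gamma_n)=
  \bigcup_{i\in[1,n]}\{(i-1)N+\ell_{\gamma_i},\ iN\}.
\]
For $\delta\in\Delta$, add elements of $O_\delta$ to $\cut(f(\delta))$ and to
$\cut(g(\delta))$ to obtain sets $\{i_1<\dots<i_m\}$ and $\{j_1<\dots<j_m\}$.
At least one element is added to each. Define homomorphisms by
\begin{gather*}
  h_\rL(\gamma)=a^{\ell_\gamma}b\,a^{N-\ell_\gamma}b,\qquad
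  h_\rR(\gamma)=ab^{\ell_\gamma}\,ab^{N-\ell_\gamma},\\
  h_\rE(\delta)=a^{i_1}b^{j_1}\,a^{i_2-i_1}b^{j_2-j_1}\cdots
     a^{i_m-i_{m-1}}b^{j_m-j_{m-1}}.
\end{gather*}
Then $h_\rL(f(u))\subword_ah_\rE(u)$ and $h_\rR(g(u))\subword_bh_\rE(u)$.
Abbreviate $\zero=ab$ and $\one=aab$. The six \emph{markers} are
\begin{align*}
  t_\rL&=bb\,aab\,aabb\;\one^4\;\zero^4,\\
  t_s&=bb\,aabb\,aabb\;\one^{s-1}\zero\zero\one^{4-s}\;\zero^4
       \qquad(s\in[1,4]),\\
  t_\rR&=bb\,abb\,aabb\;\zero^5\;\zero^4 .
\end{align*}
They satisfy $t_\rL\subword_at_s$ and $t_\rR\subword_bt_s$. The regular set $Z$
of \emph{cores} consists of the words $t_\rL h_\rL(w)$ and $t_\rR h_\rR(w)$ for
$w\in\Gamma_0^*{\dashv}$, and of the words $t_sh_\rE(u)$ for $u\in K_s$.

\begin{lemma}\label{L-cores}
  Let $z,z'\in Z$ and $c\in\{a,b\}$. Then $z\subword_cz'$ iff
  \begin{enumerate}[(i)]
  \item $z=z'$, or
  \item $c=a$, $z=t_\rL h_\rL(f(u))$, and $z'=t_sh_\rE(u)$ for some $s$ and
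    $u\in K_s$, or
  \item $c=b$, $z=t_\rR h_\rR(g(u))$, and $z'=t_sh_\rE(u)$ for some $s$ and
    $u\in K_s$.
  \end{enumerate}
  Moreover, if $zy\subword_cz'y'$ and $y,y'$ begin with $a$, then
  $z\subword_cz'$.
\end{lemma}

\begin{proof}
  Each of (i)--(iii) implies $z\subword_cz'$, and hence $za\subword_cz'a$. So
  it suffices to derive one of (i)--(iii) from $zy\subword_cz'y'$.

  In the $a$-profiles of $t_\rL$, $t_s$, and $t_\rR$, the entries $(e_1,e_2)$
  are $(0,1)$, $(0,2)$, and $(2,0)$. In their $b$-profiles, the entries
  $(e_2,e_3,e_4)$ are $(2,2,0)$, $(2,0,2)$, and $(1,0,2)$. This leaves the
  following pairs of markers for $z$ and $z'$. In each case, both markers
  contain equally many letters $c$, end in $b$, and are followed by $a$. So
  deleting them preserves the relation $\subword_c$.

  \emph{Both are $t_\rL$.} If $z\ne z'$, then, after cancellation, the words
  begin with $h_\rL(\gamma)$ and $h_\rL(\gamma')$ for some $\gamma\ne\gamma'$.
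  For $c=a$, this is impossible since $\ell_\gamma$ belongs to the set $I_a$
  of the first word only. For $c=b$, we get $\ell_\gamma\le\ell_{\gamma'}$ and
  $N-\ell_\gamma\le N-\ell_{\gamma'}$, again a contradiction. If both markers
  are $t_\rR$, the same argument applies with the letters exchanged.

  \emph{They are $t_s$ and $t_{s'}$.} If $z\ne z'$, then, after cancellation,
  the words begin with $h_\rE(\delta)$ and $h_\rE(\delta')$ for some
  $\delta\ne\delta'$. The set $I_c$ of the first word meets $O_\delta$, and
  that of the second does not. This is impossible.

  \emph{They are $t_\rL$ and $t_s$, and $c=a$.} Then
  $h_\rL(w)y\subword_ah_\rE(u)y'$ for some $w$ and $u$. If $w\ne f(u)$, these
  two words have distinct letters $\gamma$ and $\gamma'$ at some position $i$.
  The only even element of $I_a(h_\rE(u)y')$ strictly between $(i-1)N$ and $iN$
  is $(i-1)N+\ell_{\gamma'}$. But $I_a(h_\rL(w)y)$ contains
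  $(i-1)N+\ell_\gamma$. So $w=f(u)$, which is (ii). In the same way, the
  markers $t_\rR$ and $t_s$ with $c=b$ lead to (iii).
\end{proof}

Let $P=\{\zero,\one\}^*$. Our language is
\[
  L=X\ \cup\ a^*\cup a^*b\cup b^*\cup ab^*\cup\bigcup_{d\in[1,11]}D_d\,,
\]
where
\[
  X=Z\,P\,(ab)^{12}aa\qquad\text{and}\qquad D_d=a^db\,a^*\,b\,a^{12-d}\,baa\,.
\]
We call these sixteen sets \emph{kinds}, and the words of $L\setminus X$
\emph{rulers}. The rulers form a bounded regular language. The regular
language $X$ is frequent, since runs of equal letters in its words have
bounded length.

Every $x\in X$ begins with $bba$ and ends with $baa$. It has a unique marker
and, by Lemma~\ref{L-cores}, a unique core. For the markers $t_\rL$, $t_s$,
and $t_\rR$, the set $I_a(x)\cap[1,12]$ equals
\begin{equation}\label{eq:markers}
  \{2,4,\dots,12\},\qquad\{2,4,\dots,12\}\cup\{2s+3\},
  \qquad\text{and}\qquad[1,12]\setminus\{2\},
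\end{equation}
respectively. We define \emph{heights} $\alpha$ and $\beta$ by
\begin{align*}
  \alpha(x)&=|x|_a\ \text{ on }X\cup a^*\cup\textstyle\bigcup_dD_d,&
  \alpha(x)&=|x|_a+1\ \text{ on }a^*b,\\
  \beta(x)&=|x|_b\ \text{ on }X\cup b^*,&
  \beta(x)&=|x|_b+1\ \text{ on }ab^*.
\end{align*}
The point of the next lemma is that rulers see the order of the heights, but
not their differences.

\begin{lemma}\label{L-rulers}
  For the following pairs of kinds, $x\subword y$ is equivalent to the stated
  condition.
  \[
  \begin{array}{lll}
    x & y & \text{condition}\\\hline
    a^*,\ a^*b,\text{ or }D_d & \text{the same kind} & \alpha(x)\le\alpha(y)\\
    a^* & a^*b & \alpha(x)<\alpha(y)\\
    a^* & D_d\text{ or }X & \alpha(x)\le\alpha(y)\\
    a^*b & D_d\text{ or }X & \alpha(x)<\alpha(y)\\
    D_d & X,\ d\in I_a(y) & \alpha(x)\le\alpha(y)\\
    D_d & X,\ d\notin I_a(y) & \alpha(x)<\alpha(y)\\
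    b^*\text{ or }ab^* & \text{the same kind} & \beta(x)\le\beta(y)\\
    b^* & ab^* & \beta(x)<\beta(y)\\
    b^* & X & \beta(x)\le\beta(y)\\
    ab^* & X & \beta(x)<\beta(y)
  \end{array}
  \]
  For all other pairs of kinds except $(X,X)$, we have $x\not\subword y$
  whenever $|x|\ge5$.
\end{lemma}

\begin{proof}
  If $y$ ends with $baa$, then $a^nb\subword y$ iff $n\le|y|_a-2$. If $y$
  begins with $bba$, then $ab^n\subword y$ iff $n\le|y|_b-2$.

  Let $x\in D_d$ and $y\in X$. The shortest suffix of $y$ containing
  $ba^{12-d}baa$ lies in $(ab)^{12}aa$ and has exactly $14-d$ letters $a$. The
  shortest prefix of $y$ containing $a^db$ lies in the marker. It has $d$
  letters $a$ if $d\in I_a(y)$ and, by \eqref{eq:markers}, $d+1$ otherwise.
  Counting the letters $a$ between this prefix and this suffix gives the two
  conditions.

  An embedding of a word of $D_d$ into a word of $D_{d'}$ matches the three
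  letters $b$, so it requires $d\le d'$ and $12-d\le12-d'$. All remaining
  claims follow by counting letters.
\end{proof}

\subsection{Padding}\label{SS-padding}

Lemma~\ref{L-cores} restricts comparable words of $X$ that agree in one
height. We now show that there are no further restrictions on the order and
the heights of long words of $X$.

A \emph{diagram} is a finite partial order $(V,\le)$ with monotone maps
$\alpha,\beta\colon V\to\bN$ such that $p<q$ implies $\alpha(p)<\alpha(q)$ or
$\beta(p)<\beta(q)$. For integers $i,j$ with $|i|,|j|\le n/3$, let
\[
  S_n(i,j)=\zero^{\,n-i+2j}\,\one^{\,n+i-j}.
\]
This word has $3n+i$ letters $a$ and $2n+j$ letters $b$. Increasing $i$ by one
replaces the last $\zero$ with $\one$, and increasing $j$ by one replaces the
first $\one$ with $\zero\zero$. Since $\zero\subword\one\subword\zero\zero$,
the word $S_n(i,j)$ is monotone in $i$ and $j$.

\begin{lemma}\label{L-upset}
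  Let $U$ be an upward closed subset of a diagram. There are words $v_p\in P$
  for $p\in V$ such that
  \begin{enumerate}[(i)]
  \item $|v_p|_a$ depends only on $\alpha(p)$, and $|v_p|_b$ only on
    $\beta(p)$,
  \item $v_p\subword v_q$ whenever $p\le q$, and
  \item $v_p\not\subword v_q$ whenever $p\in U$ and $q\notin U$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $m\ge1$ bound all values of $\alpha$ and $\beta$, let $n=6m$, and let
  $\chi$ be the characteristic function of $U$. Define $v_p$ as the following
  product of $m+2$ factors:
  \[
    v_p=S_n\bigl(2\alpha(p),\chi(p)\bigr)\ S_n\bigl(2\alpha(p),0\bigr)^m\
        S_n\bigl(2\alpha(p),\beta(p)-\chi(p)\bigr).
  \]
  Claim (i) is immediate. We view $v_p$ as a sequence of $2n(m+2)+\beta(p)$
  blocks $\zero$ and $\one$. For $t\in[1,m+1]$, its $t$th run of blocks $\one$
  ends with block number $2nt+\chi(p)$.

  For (ii), let $p<q$. If $\chi(p)=\chi(q)$ or $\beta(p)<\beta(q)$, then each
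  factor of $v_p$ embeds into the corresponding factor of $v_q$. Otherwise,
  $\chi(p)=0$, $\chi(q)=1$, $\beta(p)=\beta(q)$, and therefore
  $\alpha(p)<\alpha(q)$. Then both words have equally many blocks. Each of the
  first $m+1$ runs of blocks $\one$ ends one block later in $v_q$ than in
  $v_p$, and is at least one block longer. The last run ends at the end of the
  word and is longer in $v_q$, too. So wherever $v_p$ has a block $\one$, so
  does $v_q$, and $v_p\subword v_q$.

  For (iii), suppose an embedding maps the $l$th letter $b$ of $v_p$ to the
  $(l+d_l)$th letter $b$ of $v_q$. The numbers $d_l$ are non-decreasing and
  belong to $[0,m]$. Let $l=2nt+1$ with $t\in[1,m+1]$. Block $l$ of $v_p$ is
  $\one$. Blocks $l,\dots,l+m$ of $v_q$ are $\zero$, since the $(t+1)$th factor
  of $v_q$ begins with at least $4m$ blocks $\zero$. If $d_{l-1}=d_l$, then
  block $l$ of $v_p$ is mapped into block $l+d_l$ of $v_q$, which is
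  impossible. So the sequence $(d_l)$ increases at least $m+1$ times, a
  contradiction.
\end{proof}

A family $(z_p)_{p\in V}$ of words over $\{a,b\}$ \emph{fits} a diagram if, for
all $p<q$,
\begin{equation}\label{eq:fits}
  \alpha(p)=\alpha(q)\implies z_p\subword_az_q
  \qquad\text{and}\qquad
  \beta(p)=\beta(q)\implies z_p\subword_bz_q\,.
\end{equation}

\begin{proposition}\label{P-padding}
  Let $(z_p)_{p\in V}$ fit a diagram and let $m\in\bN$. There are words
  $\pi_p\in P$ and numbers $A,B\ge m$ and $C\ge1$ such that, for all
  $p,q\in V$,
  \[
    z_p\pi_p\subword z_q\pi_q\iff p\le q,\qquad
    |z_p\pi_p|_a=A+C\alpha(p),\qquad |z_p\pi_p|_b=B+C\beta(p).
  \]
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{L-upset} to each of the $k=|V|$ sets $\{q\mid q\ge p'\}$
  with $p'\in V$. This yields words $v_p^1,\dots,v_p^k$ for every $p$. Put
  $y_p=z_pv_p^1\cdots v_p^k$, let $l\ge1$ bound the lengths of these words, and
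  set
  \[
    C=2l,\qquad i_p=C\alpha(p)-|y_p|_a,\qquad j_p=C\beta(p)-|y_p|_b\,.
  \]
  Let $n\ge3|i_p|,3|j_p|$ for all $p$. We claim that
  $z_pS_n(i_p,j_p)\subword z_qS_n(i_q,j_q)$ for $p<q$. If
  $\alpha(p)<\alpha(q)$, then $i_p+l\le i_q$. If $\alpha(p)=\alpha(q)$, then
  $i_p=i_q$ by \eqref{eq:fits} and Lemma~\ref{L-upset}(i). The same holds for
  $\beta$ and $j$. So if $p$ and $q$ agree in $\alpha$ or $\beta$, the claim
  follows from $z_p\subword z_q$. Otherwise,
  \[
    z_pS_n(i_p,j_p)\subword\zero^lS_n(i_p,j_p)=S_n(i_p+l,j_p+l)
    \subword S_n(i_q,j_q).
  \]

  Let $d\ge m$ exceed all lengths $|y_pS_n(i_p,j_p)|$. The block code
  $0\mapsto\zero\one$, $1\mapsto\one\zero$ provides a $d$-separator $s\in P$.
  Put
  \[
    \pi_p=S_n(i_p,j_p)\;s\,v_p^1\;s\,v_p^2\cdots s\,v_p^k .
  \]
  The letter counts are as required with $A=3n+k|s|_a$ and $B=2n+k|s|_b$. If
  $p\le q$, then $z_p\pi_p\subword z_q\pi_q$ by the claim and
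  Lemma~\ref{L-upset}(ii). Conversely, $z_p\pi_p\subword z_q\pi_q$ implies
  $v_p^i\subword v_q^i$ for all $i$ by Lemma~\ref{L-separator}. Taking the
  index of the upward closure of $p$, we get $p\le q$ from
  Lemma~\ref{L-upset}(iii).
\end{proof}

\subsection{The reductions}\label{SS-reductions}

Let $\mathrm{Th}(L)$ denote the $\Sigma_1$-theory of
$(L,\subword,(w)_{w\in L})$.

\begin{lemma}\label{L-lower}
  $\CSP(R_1,\dots,R_4)\le_m\mathrm{Th}(L)$.
\end{lemma}

\begin{proof}
  The constants from $a^*\cup b^*$ let us compare $|x|_a$ and $|x|_b$ with
  fixed numbers. Within $L$, the kinds $a^*$, $a^*b$, $b^*$, and $ab^*$ are
  defined by $|x|_b=0$, $|x|_b=1$, $|x|_a=0$, and $|x|_a=1$, and $X$ is defined
  by $|x|_a,|x|_b\ge4$. The kind $D_d$ consists of the words with $|x|_b=3$
  that lie above the shortest word of $D_d$.

  For $x,y\in X\cup\bigcup_dD_d$, consider the formula
  \[
    \exists p\in a^*\ \exists q\in a^*b\colon\
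    p\not\subword q\land p\subword x\land p\subword y\land
    q\not\subword x\land q\not\subword y\,.
  \]
  By Lemma~\ref{L-rulers}, it asks for
  $\alpha(q)\le\alpha(p)\le\alpha(x),\alpha(y)\le\alpha(q)$. So it expresses
  $|x|_a=|y|_a$. With $b^*$ and $ab^*$, we likewise express $|x|_b=|y|_b$ on
  $X$. Hence $\subword_a$ and $\subword_b$ are existentially definable on $X$.
  For $x\in X$, there is a unique $y\in D_d$ with $|y|_a=|x|_a$, and
  $d\in I_a(x)$ iff $y\subword x$. Thus both $d\in I_a(x)$ and
  $d\notin I_a(x)$ are existential conditions for $d\in[1,11]$. By
  \eqref{eq:markers}, we can therefore prescribe the marker of $x$.

  Given a conjunction, add the atom $R_1(x,x)$ for each of its variables $x$.
  Introduce variables $x_\rL$ and $x_\rR$ for words of $X$ with markers $t_\rL$
  and $t_\rR$. Translate $R_s(x,y)$ into the statement that some $e\in X$ with
  marker $t_s$ satisfies $x_\rL\subword_ae$ and $y_\rR\subword_be$. A solution
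  of the conjunction yields one of the translation: take the corresponding
  cores followed by $(ab)^{12}aa$. Conversely, by Lemma~\ref{L-cores}, the
  cores of a solution of the translation encode a solution of the conjunction.
  Here, the added atoms ensure that $x_\rL$ and $x_\rR$ encode the same word.
\end{proof}

\begin{lemma}\label{L-upper}
  $\mathrm{Th}(L)\le_{tt}\CSP(R_1,\dots,R_4)$.
\end{lemma}

\begin{proof}
  Let $\varphi$ be a $\Sigma_1$-sentence with $n$ variables. We may assume that
  equality is expressed using $\subword$.

  \emph{Step 1: removing constants.} Given $m$, we can compute $m'>m$ such
  that, for $|w|\le m$ and $y\in L$ with $|y|>m'$, the truth of $w\subword y$
  is computable from $w$ and the kind of $y$. Indeed, long words of $X$ contain
  $(ab)^m$, and in a ruler, the length of the variable run is irrelevant once
  it is at least $m$.

  Let $m_0\ge5$ bound the lengths of the constants in $\varphi$, and let
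  $m_{i+1}=m_i'$. For every assignment, there is $i\in[0,n]$ such that no
  variable has its length in $[m_i+1,m_{i+1}]$. We go through all choices of
  $i$, of the variables of length at most $m_i$ and their values, and of the
  kinds of the other variables. Each choice determines all atoms involving a
  constant or a short variable. We also choose which variables of kind $X$ are
  equal, and identify them. So $\varphi$ is equivalent to a computable finite
  disjunction of statements of the following form, with $m\ge5$ and $\psi$ free
  of quantifiers and constants:
  \begin{quote}
    $(*)$\quad $\psi$ has a solution by words of length greater than $m$ and of
    prescribed kinds in which the variables of kind $X$ have distinct values.
  \end{quote}

  \emph{Step 2: removing rulers and padding.} Let $V$ be the set of variables
  of kind $X$. A \emph{description} consists of a partial order on $V$, a
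  marker for each $p\in V$, and numbers $\alpha(p),\beta(p)\in[0,n]$ for all
  variables $p$ whose kind has the respective height. We require that $V$
  becomes a diagram, and that $\psi$ is true if atoms within $V$ are evaluated
  by the partial order and all other atoms by Lemma~\ref{L-rulers} and
  \eqref{eq:markers}. We can list all descriptions. We claim that $(*)$ holds
  iff, for some description, a family of cores with the given markers fits the
  diagram.

  A solution as in $(*)$ yields a description if we replace the values of
  $\alpha$, and those of $\beta$, by their ranks. This gives a diagram since a
  proper subword has fewer letters. The cores of the solution fit it by
  Lemma~\ref{L-cores}.

  Conversely, let the cores $z_p$ fit. Apply Proposition~\ref{P-padding} and
  assign $z_p\pi_p(ab)^{12}aa\in X$ to $p\in V$. These words realise the order
  on $V$. Their heights are $A'+C\alpha(p)$ and $B'+C\beta(p)$, where $A'=A+14$
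  and $B'=B+12$. To every other variable $p$, assign the ruler of its kind
  with height $A'+C\alpha(p)$ or $B'+C\beta(p)$, as appropriate. All these
  words are longer than $m$, and their heights are ordered as in the
  description. By Lemma~\ref{L-rulers}, they satisfy $\psi$.

  \emph{Step 3: finding the cores.} Fix a description. By
  Lemma~\ref{L-cores}, each condition in \eqref{eq:fits} is excluded by the
  markers, or says that two cores with the same marker are equal, or has the
  form $w=f(u)$ or $w=g(u)$ for unknowns $w\in\Gamma_0^*{\dashv}$ and
  $u\in K_s$. In the first case, we discard the description. Conditions of the
  second form are removed by identifying unknowns. Then, for each unknown
  $u\in K_s$, we introduce an atom $R_s(x_u,y_u)$ with new variables, and we
  replace $w=f(u)$ by $R_1(w,x_u)$ and $w=g(u)$ by $R_1(w,y_u)$. The resulting
  conjunction is satisfiable iff fitting cores exist.

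  Altogether, $\varphi$ holds iff one of finitely many computable conjunctions
  is satisfiable.
\end{proof}

\begin{theorem}\label{T-degrees}
  From a Turing machine accepting $W\subseteq\bN$, one can compute a regular
  language $L\subseteq\{a,b\}^*$ such that the $\Sigma_1$-theory
  $\mathrm{Th}(L)$ of $(L,\subword,(w)_{w\in L})$ satisfies
  \[
    W\le_m\mathrm{Th}(L)\le_{tt}W\,.
  \]
  Moreover, $L$ is the union of a bounded and a frequent regular language.
\end{theorem}

\begin{proof}
  The construction in Section~\ref{SS-language} is effective. Combine
  Lemmas~\ref{L-CSP}, \ref{L-lower}, and~\ref{L-upper}.
\end{proof}

\begin{corollary}\label{C-index}
  The following problem is $\Sigma^0_3$-complete: given a finite automaton for
  a language $L\subseteq\{a,b\}^*$, is the $\Sigma_1$-theory of
  $(L,\subword,(w)_{w\in L})$ decidable?
\end{corollary}

\begin{proof}
  The set of Turing machines that accept a decidable set is
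  $\Sigma^0_3$-complete~\cite[Chapter~IV]{Soa87}. Theorem~\ref{T-degrees}
  reduces it to our problem. The converse reduction exists since
  $\mathrm{Th}(L)$ is recursively enumerable, uniformly in the automaton.
\end{proof}

\section*{Open questions}

For an unbounded context-free language $L$, the $\Sigma_1$-theory of
$(L,\subword)$ is decidable and its $\FO$-theory is not. Our interpretation
uses several quantifier alternations, and we do not know whether the
$\Sigma_2$-theory is always undecidable, as it is for $L=\{a,b\}^*$.

Corollary~\ref{C-index} excludes an effective criterion for all regular
languages, but not for natural subclasses. Our construction relies on a union
of several kinds of words. It remains open whether decidability of the
$\Sigma_1$-theory with constants can be characterised effectively for
languages of the form $F^*$ with $F$ finite.

\begin{thebibliography}{99}
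\bibitem{BauGTZ23} P.~Baumann, M.~Ganardi, R.~S. Thinniyam, and G.~Zetzsche.
  Existential definability over the subword ordering.
  \emph{Logical Methods in Computer Science}, 19(4):35:1--35:19, 2023.
\bibitem{BodG08} M.~Bodirsky and M.~Grohe.
  Non-dichotomies in constraint satisfaction complexity.
  In \emph{ICALP 2008}, Part II, pages 184--196.
\bibitem{FinS01} A.~Finkel and Ph.~Schnoebelen.
  Well-structured transition systems everywhere!
  \emph{Theoretical Computer Science}, 256:63--92, 2001.
\bibitem{GinS64} S.~Ginsburg and E.~H. Spanier.
  Bounded ALGOL-like languages.
  \emph{Transactions of the American Mathematical Society}, 113:333--368, 1964.
\bibitem{HalSZ17} S.~Halfon, Ph.~Schnoebelen, and G.~Zetzsche.
  Decidability, complexity, and expressiveness of first-order logic over the
  subword ordering. In \emph{LICS 2017}. arXiv:1701.07470.
\bibitem{Hig52} G.~Higman.
  Ordering by divisibility in abstract algebras.
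  \emph{Proceedings of the London Mathematical Society} (3), 2:326--336, 1952.
\bibitem{KarS15} P.~Karandikar and Ph.~Schnoebelen.
  Decidability in the logic of subsequences and supersequences.
  In \emph{FSTTCS 2015}. arXiv:1510.03994.
\bibitem{Kus06} D.~Kuske.
  Theories of orders on the set of words.
  \emph{RAIRO Theoretical Informatics and Applications}, 40(1):53--74, 2006.
\bibitem{KusS20} D.~Kuske and C.~Schwarz.
  Complexity of counting first-order logic for the subword order.
  In \emph{MFCS 2020}, LIPIcs 170, article 61.
\bibitem{KusZ19} D.~Kuske and G.~Zetzsche.
  Languages ordered by the subword order.
  In \emph{FoSSaCS 2019}. Long version: arXiv:1901.02194.
\bibitem{Soa87} R.~I. Soare.
  \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.
\end{thebibliography}

\end{document}
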